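\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}

\newcommand{\eg}{\underline{E}G}
\newcommand{\gcw}{$G$-$CW$}
\newcommand{\eps}{\varepsilon}

\title[The Rips complex as a model for $\eg$]{A Short Proof that the Rips
Complex of a Hyperbolic Group is a Universal Space for Proper Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{universal space for proper actions, Rips complex, hyperbolic group,
fixed point set}
\subjclass[2020]{20F67, 55R35, 57M07}

\begin{document}

\begin{abstract}
Meintrup and Schick showed that a Rips complex of a $\delta$-hyperbolic group
$G$, with large enough parameter $d$, is a finite model for $\eg$. We give a
short and self-contained proof, valid for all positive integers
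$d\geq 4\delta$. A finite invariant set of vertices is contracted by repeatedly
moving one end of a diameter, together with its orbit, towards the other end.
No base point or quasi-centre is needed, and the four point inequality is
applied only once.
\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of the following result.

\begin{theo}\label{main}
Suppose that the group $G$ is $\delta$-hyperbolic for the finite generating set
$S$, and that $d\geq 4\delta$ is a positive integer. Then the second barycentric
subdivision $P$ of the Rips complex $P_d(G,S)$ is a finite \gcw-model for $\eg$.
That is, $P$ is a \gcw-complex with finitely many orbits of cells and finite
stabilizers, and every finite subgroup $H$ of $G$ has a contractible fixed point
set $P^H$.
\end{theo}

For large $d$ the statement appears in \cite[Section 2]{BCH}. Meintrup and
Schick \cite{MS} proved it for $d\geq 32\delta+20$ in their arXiv version, and
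for $d\geq 16\delta+8$ in the published one. They first construct an $H$-orbit
of uniformly small diameter. They then push the other orbits towards it,
treating small and large orbits separately. The simplest later proof known to us
is that of Hensel, Osajda and Przytycki \cite[Theorem 1.5]{HOP}; see also
\cite{MP}. It uses a quasi-centre to build invariant dismantlable subgraphs, and
then a separate theorem on fixed point sets in dismantlable graphs
(\cite[Theorem 1.2]{HOP}, \cite[Theorem 6.5]{BM}). Varisco and Zaremsky
\cite{VZ} develop equivariant discrete Morse theory and treat all asymptotically
CAT(0) groups. Lang \cite[Theorem 1.4]{Lang} obtains a different finite model
from the injective hull of $G$.

Our proof needs none of these tools, and it does not assume the contractibility
of the Rips complex. The basic move is still the one of Rips: a vertex farthest
from a base point is pushed towards that point \cite{Gromov},
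\cite[III.$\Gamma$.3.23]{BH}. The estimate behind this move, and the threshold
$4\delta$, are known from the non-equivariant setting
\cite{Gromov,CCNV,BR}. From \cite{MS} we take the idea of moving a whole orbit at
a time inside a finite invariant subcomplex. Diameters guide the construction
of the small orbit in \cite{MS} and the Morse theory in \cite{VZ}. The change we
make is to give up the fixed base point and to aim, at every step, at the
opposite end of a diameter of the current invariant set. The resulting estimate
also holds for the moved points, so it can be applied a second time. This
controls the distances inside the moved orbit, and no small orbit has to be
found in advance.

We recall the terminology. A \emph{\gcw-complex} is a $CW$-complex on which $G$
acts by permuting the cells, in such a way that an element preserving a cell
fixes it pointwise. It is \emph{finite} if there are finitely many orbits of
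cells.

\begin{defn}
A \gcw-complex $X$ is a \emph{model for $\eg$}, the universal space for proper
actions, if all stabilizers are finite and $X^H$ is contractible (in particular
non-empty) for each finite subgroup $H$ of $G$.
\end{defn}

We quote only two facts, both from general topology. A compact subset of a
$CW$-complex lies in a finite subcomplex \cite[Proposition A.1]{Hatcher}. By
Whitehead's theorem \cite[Theorem 4.5]{Hatcher}, a non-empty $CW$-complex $X$ is
contractible if every map $S^n\to X$, $n\geq 0$, is homotopic to a constant map.

\section{Hyperbolicity and the Rips Complex}

Fix a finite generating set $S=S^{-1}$ of $G$, and let $d_S(x,y)$ be the length
of a shortest word in $S$ representing $x^{-1}y$. This metric takes integer
values, its balls are finite, and left multiplication is a free action of $G$
by isometries.

\begin{defn}
For a positive integer $d$, the \emph{Rips complex} $P_d=P_d(G,S)$ has as
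simplices the non-empty subsets of $G$ of diameter at most $d$. For $A\subset G$
we write $P_d[A]$ for the subcomplex of all simplices with vertices in $A$.
\end{defn}

A point of $P_d$ is a convex combination $\sum t_a\,a$ of the vertices of a
simplex, and $G$ acts by $g\sum t_a\,a=\sum t_a\,ga$. The \emph{carrier} of the
point is the simplex $\{a\mid t_a>0\}$.

We measure hyperbolicity by the same inequality as \cite{MS}.

\begin{defn}
Let $\delta\geq0$. We call $G$ \emph{$\delta$-hyperbolic} for $S$ if all
$x,y,w,z\in G$ satisfy
\[
d_S(x,y)+d_S(w,z)\leq
\max\{d_S(x,w)+d_S(y,z),\ d_S(x,z)+d_S(y,w)\}+2\delta .
\]
\end{defn}

From now on $G$ is $\delta$-hyperbolic for $S$, the positive integer $d$ is at
least $4\delta$, and $H$ is a finite subgroup of $G$. Define the \emph{excess} of
two elements $a,b\in G$, and of a finite set $A\subset G$, by
\[
\eps(a,b):=\max\{d_S(a,b)-d,\,0\},\qquad
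\eps(A):=\sum_{a,b\in A}\eps(a,b).
\]
These are non-negative integers, and a non-empty finite set is a simplex of
$P_d$ exactly when its excess is zero. The following lemma contains all the
geometry that we need.

\begin{lem}\label{move}
Let $A\subset G$ be a finite $H$-invariant set with $\eps(A)>0$. There is an
$H$-equivariant map $f\colon A\to G$ with these properties.
\begin{itemize}
\item[(a)] If $\sigma\subset A$ is a simplex of $P_d$, then so is
$\sigma\cup f(\sigma)$.
\item[(b)] $\eps(f(A))<\eps(A)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $D>d$ be the diameter of $A$, and choose $x,y\in A$ with $d_S(x,y)=D$. Put
$k:=\lceil d/2\rceil$. On a shortest path from $x$ to $y$ take the element $x'$
with $d_S(x,x')=k$ and $d_S(x',y)=D-k$. Since $H$ acts freely, the rules
\[
f(hx):=hx'\quad(h\in H),\qquad f(a):=a\quad(a\in A\setminus Hx)
\]
define an $H$-equivariant map. The set
\[
B:=\{z\in G\mid d_S(a,z)\leq D\text{ for all }a\in A\}
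\]
is $H$-invariant and contains $A$. We claim that
\begin{equation}\label{once}
\eps(f(a),z)\leq\eps(a,z)\qquad\text{for all }a\in A,\ z\in B.
\end{equation}
This is trivial for $a\notin Hx$, so by equivariance we may assume $a=x$.
Hyperbolicity for $x,y,x',z$, together with $d_S(y,z)\leq D$, gives
\[
D+d_S(x',z)\leq\max\{k+D,\ d_S(x,z)+D-k\}+2\delta .
\]
As $2\delta\leq d/2\leq k\leq(d+1)/2$, it follows that
$d_S(x',z)\leq\max\{d+\frac12,\ d_S(x,z)\}$. Distances are integers, so the
$\frac12$ can be dropped, and \eqref{once} is proved.

Now let $a\in A$. For every $b\in A$, inequality \eqref{once} gives
$\eps(f(a),b)\leq\eps(a,b)\leq D-d$. Hence $f(a)\in B$, and we may also apply
\eqref{once} to the pair $b,f(a)$. This yields
\begin{equation}\label{twice}
\eps(f(a),f(b))\leq\eps(f(a),b)\leq\eps(a,b)\qquad\text{for all }a,b\in A.
\end{equation}
If $a$ and $b$ lie in a simplex $\sigma$, all three terms vanish, which proves
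(a). For $(a,b)=(x,y)$ the second inequality is strict, because
$\max\{D-k-d,0\}<D-d$. Summing \eqref{twice} we obtain (b):
\[
\eps(f(A))\leq\sum_{a,b\in A}\eps(f(a),f(b))<\eps(A).\qedhere
\]
\end{proof}

Iterating the lemma moves any finite invariant subcomplex into a single simplex.

\begin{prop}\label{contract}
For every non-empty finite $H$-invariant set $A\subset G$, the inclusion
$P_d[A]\hookrightarrow P_d$ is $H$-equivariantly homotopic to a constant map with
value in $P_d^H$.
\end{prop}

\begin{proof}
We use induction on $\eps(A)$. If $\eps(A)=0$, then $P_d[A]$ is an $H$-invariant
simplex, and we contract it linearly to its barycentre.

If $\eps(A)>0$, take $f$ from Lemma \ref{move}. By (a), it extends to a
simplicial $H$-map $f\colon P_d[A]\to P_d[f(A)]$. Moreover, if $p\in P_d[A]$ has
carrier $\sigma$, the points
\[
(1-t)\,p+t\,f(p),\qquad 0\leq t\leq1,
\]
lie in the simplex $\sigma\cup f(\sigma)$. This formula is therefore an
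$H$-homotopy in $P_d$ from the inclusion to $f$. By (b), the induction hypothesis
applies to the $H$-invariant set $f(A)$. Composing its homotopy with $f$
completes the deformation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The vertices of a simplex in a barycentric subdivision are barycentres of
simplices of pairwise different dimensions, so an element of $G$ preserving the
simplex fixes it pointwise. Thus $P$ is a \gcw-complex and $P^H$ is a subcomplex.
As $G$-spaces we identify $P$ and $P_d$.

If $g$ fixes a point with carrier $\sigma$, and $v\in\sigma$, then
$g\in\sigma v^{-1}$. Hence stabilizers are finite. Every simplex of $P_d$ has a
translate containing $1$, and this translate lies in the finite ball of radius
$d$ about $1$. So $P_d$, and with it $P$, has finitely many orbits of simplices.

Proposition \ref{contract} for $A=H$ shows that $P^H$ is non-empty. A map
$S^n\to P^H$ has compact image, which therefore lies in $P_d[A]$ for some finite
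set $A$. Replacing $A$ by $HA$, we may assume that $A$ is $H$-invariant. The
homotopy of Proposition \ref{contract} is equivariant, so it moves $H$-fixed
points within $P^H$. It thus deforms our map to a constant map inside $P^H$. By
Whitehead's theorem $P^H$ is contractible.
\end{proof}

The bound $4\delta$ cannot be replaced by $4\delta-1$. In $G=\mathbb Z/5$ with
$S=\{\pm1\}$, the three ways of pairing four distinct points give the distance
sums $2$, $3$ and $4$. So $G$ is $\frac12$-hyperbolic, but $P_1(G,S)$ is a circle.

As in \cite{MS}, the theorem yields a well-known finiteness property of
hyperbolic groups. Here it comes with an explicit radius.

\begin{cor}
Every finite subgroup of $G$ has a conjugate inside the ball of radius
$\max\{\lceil4\delta\rceil,1\}$ about $1$. In particular, the finite subgroups of
$G$ fall into finitely many conjugacy classes.
\end{cor}

\begin{proof}
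Take $d=\max\{\lceil4\delta\rceil,1\}$. The carrier $\sigma$ of a point of
$P_d^H$ is $H$-invariant. For $v\in\sigma$ and all $h\in H$ we get
$d_S(1,v^{-1}hv)=d_S(v,hv)\leq d$.
\end{proof}

\begin{thebibliography}{CCNV11}

\bibitem[BM12]{BM}
Jonathan A. Barmak and Elias G. Minian.
\newblock Strong homotopy types, nerves and collapses.
\newblock {\em Discrete Comput. Geom.}, 47:301--328, 2012.

\bibitem[BR22]{BR}
Ulrich Bauer and Fabian Roll.
\newblock Gromov hyperbolicity, geodesic defect, and apparent pairs in
Vietoris--Rips filtrations.
\newblock In {\em 38th International Symposium on Computational Geometry}, 2022.
arXiv:2112.06781.

\bibitem[BCH94]{BCH}
Paul Baum, Alain Connes, and Nigel Higson.
\newblock Classifying space for proper actions and $K$-theory of group
$C^*$-algebras.
\newblock In {\em $C^*$-algebras: 1943--1993}, pages 240--291. Amer. Math. Soc.,
Providence, RI, 1994.

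\bibitem[BH99]{BH}
Martin R. Bridson and Andr\'e Haefliger.
\newblock {\em Metric spaces of non-positive curvature}.
\newblock Springer-Verlag, Berlin, 1999.

\bibitem[CCNV11]{CCNV}
J\'er\'emie Chalopin, Victor Chepoi, Nicolas Nisse, and Yann Vax\`es.
\newblock Cop and robber games when the robber can hide and ride.
\newblock {\em SIAM J. Discrete Math.}, 25:333--359, 2011. arXiv:1001.4457.

\bibitem[Gro87]{Gromov}
Mikhael Gromov.
\newblock Hyperbolic groups.
\newblock In {\em Essays in group theory}, pages 75--263. Springer, New York,
1987.

\bibitem[Hat02]{Hatcher}
Allen Hatcher.
\newblock {\em Algebraic topology}.
\newblock Cambridge University Press, Cambridge, 2002.

\bibitem[HOP14]{HOP}
Sebastian Hensel, Damian Osajda, and Piotr Przytycki.
\newblock Realisation and dismantlability.
\newblock {\em Geom. Topol.}, 18:2079--2126, 2014.

\bibitem[Lan13]{Lang}
Urs Lang.
\newblock Injective hulls of certain discrete metric spaces and groups.
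\newblock {\em J. Topol. Anal.}, 5:297--331, 2013.

\bibitem[MP19]{MP}
Eduardo Mart\'{\i}nez-Pedroza and Piotr Przytycki.
\newblock Dismantlable classifying space for the family of parabolic subgroups
of a relatively hyperbolic group.
\newblock {\em J. Inst. Math. Jussieu}, 18:329--345, 2019. arXiv:1602.04863.

\bibitem[MS02]{MS}
David Meintrup and Thomas Schick.
\newblock A model for the universal space for proper actions of a hyperbolic
group.
\newblock {\em New York J. Math.}, 8:1--7, 2002. arXiv:math/0209163.

\bibitem[VZ21]{VZ}
Marco Varisco and Matthew C.~B. Zaremsky.
\newblock Equivariant Morse theory on Vietoris--Rips complexes and universal
spaces for proper actions.
\newblock {\em Bull. Lond. Math. Soc.}, 53:1724--1739, 2021. arXiv:1909.04487.

\end{thebibliography}

\end{document}
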